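\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\title{Solutions of Hofstadter's Recurrence Asymptotic to \(n/2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Hofstadter's recurrence
\[
 Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2)),
\]
without any perturbation, started from a finite word of positive integers.
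We prove that the word can be chosen so that \(Q(n)\) is defined for every
\(n\) and
\[
 \lim_{n\to\infty}\frac{Q(n)}n=\frac12 .
\]
The error \(Q(n)-n/2\) can be made bounded.  For every rational
\(\alpha\in(0,1)\), it can also be given the exact order \(n^\alpha\), both in
maximum and in standard deviation.  Other initial words keep \(Q(n)/n\)
arbitrarily close to \(1/2\) without convergence.  The proof rests on a
realization theorem, which turns a finite self-reproducing family of
identities between functions into a solution of the recurrence.  The
classical initial word \(1,1\) is not covered.
\end{abstract}

\section{Introduction}

Started from \(Q(1)=Q(2)=1\), the recurrence
\begin{equation}
\label{eq:Q}
 Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2))
\end{equation}
produces Hofstadter's sequence, OEIS A005185 \cite{Hofstadter79,OEIS}.
Computation suggests three properties.  The sequence is defined forever, the
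ratio \(Q(n)/n\) tends to \(1/2\), and the fluctuations around \(n/2\) obey a
power law.  Pinn measured a standard deviation of order \(n^\alpha\) with
\(\alpha\approx0.88\) \cite{Pinn99,Pinn00}.  None of the three has been
proved.  Rigorous work has changed either the recurrence or the initial word.

After a change of recurrence, the limit \(1/2\) is known in many cases.
Classical examples are the sequences of Conway \cite{Mallows91} and Tanny
\cite{Tanny92}.  Other regular solutions of related recurrences appear in
\cite{BKT07,DIKT11}.  The closest example is due to Mantovanelli, who added
\((-1)^n\) to the right side of \eqref{eq:Q}
\cite{Mantovanelli26,MantovanelliFSI}.  Cloitre proved that the resulting
sequence is well-defined and that its distance to \(n/2\) has optimal order
\(n/\sqrt{\log n}\) \cite{Cloitre26}.  Mantovanelli has since treated large
families of initial words under alternating forcing
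\cite{MantovanelliOdd,MantovanelliWords}, and Cloitre has found an initial word
that gives the same behavior for Pinn's variant of Conway's recurrence
\cite{CloitrePinn}.

After a change of initial word, the solutions of \eqref{eq:Q} that have been
understood look quite different from Hofstadter's sequence.  Golomb
\cite{Golomb91} observed that the word \(3,2,1\) gives
\begin{equation}
\label{eq:golomb}
 Q(3k+1)=3,\qquad Q(3k+2)=3k+2,\qquad Q(3k+3)=3k+1 .
\end{equation}
Ruskey \cite{Ruskey11} and Fox \cite{Fox16,FoxSymbolic,Fox20} found many more
solutions that interleave subsequences of different growth, often with the
convention \(Q(n)=0\) for \(n\leq0\).  The systematic search in
\cite{FoxSymbolic} sets aside slopes strictly between zero and one.  To our
knowledge, no initial word was known for which the solution of \eqref{eq:Q}
provably exists and satisfies \(Q(n)/n\to1/2\).

We show that such words exist, and that the unperturbed recurrence can have
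all three properties at once, with any rational exponent in \((0,1)\).

Several ingredients come from earlier work.  Splitting a solution into
residue classes, and then solving constraints on the constant terms, is the
method of Fox \cite{FoxSymbolic}.  The pattern modulo three in
Section~\ref{sec:realization} is that of \eqref{eq:golomb}.  Pairs of
subsequences with complementary increments are central to Cloitre's parity
split \cite{Cloitre26}.  Celaya and Ruskey used the initial word as a program
for a different nested recurrence \cite{CelayaRuskey12}.

For functions \(f,g:\Z\to\Z\), the product \(fg\) always means the composition
\(f\circ g\).  We put
\[
 \bar f(m)=m-f(m),\qquad (\sigma f)(m)=f(m+1),\qquad
 e_0(m)=\lfloor m/2\rfloor,\qquad e_1(m)=\lceil m/2\rceil .
\]
Thus \(\bar e_0=e_1=\sigma e_0\).  Intervals are intervals of integers.

\subsection{Main theorem}

A \emph{global solution} is a sequence \((Q(n))_{n\geq1}\) of positive
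integers with the following property.  For some \(n_0\geq2\) and every
\(n>n_0\), both outer arguments in \eqref{eq:Q} lie in \([1,n-1]\), and
\eqref{eq:Q} holds.  Such a sequence is generated by its first \(n_0\) terms,
and no value at a nonpositive index is used.

\begin{theorem}
\label{thm:main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are a global solution \(Q\) and an integer \(M\geq1\) such that
\(Q(n+2M)=Q(n)+M\) for all large \(n\).  In particular,
\[
 Q(n)=\frac n2+O(1),\qquad \lim_{n\to\infty}\frac{Q(n)}n=\frac12 .
\]

\item For every rational \(\alpha\in(0,1)\), there are a global solution \(Q\)
and a constant \(c>0\) such that
\[
 Q(n)=\frac n2+O(n^\alpha)
\]
and, for all large \(N\), each of the inequalities
\[
 Q(n)-\frac n2\geq cN^\alpha,\qquad Q(n)-\frac n2\leq-cN^\alpha
\]
holds for at least \(cN\) integers \(n\in[N,2N]\).  The standard deviation of
\(Q(n)-n/2\) on \([N,2N]\) therefore has exact order \(N^\alpha\).

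\item For every \(\delta>0\), there is a global solution \(Q\) with
\[
 \frac12-\delta\leq\liminf_{n\to\infty}\frac{Q(n)}n<\frac12
 <\limsup_{n\to\infty}\frac{Q(n)}n\leq\frac12+\delta .
\]
\end{enumerate}
\end{theorem}

Item (ii) includes the value \(\alpha=0.88\).  It also shows that the
recurrence and the limit \(1/2\) do not determine the exponent.  By item
(iii), no bound of the form \(|Q(n)/n-1/2|\leq\delta\) is enough to deduce
convergence from the recurrence.

The construction is effective, but its initial words are very long and we
have not written one out.  The proof uses no machine computation.  It makes no
assertion about the initial word \(1,1\).

\subsection{Proof outline}

We look for solutions of the form
\[
 Q(Pm+j)=PS_j(m)+w_j .
\]
The recurrence separates into identities between the functions \(S_j\) and
equations between the integers \(w_j\).  The identities say that each
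\(S_{j+1}\) is computed from its two predecessors by consulting other members
of the list.  The integers \(w_j\) decide which members are consulted, and
they must themselves satisfy \eqref{eq:Q}.

Section~\ref{sec:walks} expresses the identities as walks.
Section~\ref{sec:realization} proves that suitable integers \(w_j\) always
exist, once the walks may be repeated and have coprime lengths.  After that,
only identities between functions remain to be found.

Section~\ref{sec:periodic} gives eighteen such identities, each checked at
four points.  They prove item (i).  Section~\ref{sec:staircases} adds
staircase functions and shows that they can reproduce either at the same scale
or at twice the scale.  In Section~\ref{sec:asymptotics} the scale is doubled
in a proportion \(\alpha\) of the dyadic generations, which gives items (ii)
and (iii).

\subsection{A running example}

Put \(D(m)=2\lfloor(m+1)/4\rfloor\).  The periodic list of functions
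\[
 e_0,\ e_0,\ D,\ e_0,\ e_0,\ D,\ \ldots
\]
satisfies
\[
 S_{j+1}(m)=e_0\bigl(m-S_j(m)\bigr)+e_0\bigl(m-S_{j-1}(m)\bigr).
\]
Indeed, at \(m=0,1,2,3\) the functions \(e_0\bar e_0\) and \(e_0\bar D\) take
the values \(0,0,0,1\) and \(0,0,1,0\).  Twice the first is \(D\), and their
sum is \(e_0\).

The rule consults the pair \((e_0,e_0)\), and that pair occurs in the list
itself.  This is the self-reproduction we need.  Two things are still missing.
The list must pass from \(S_0\) to \(\sigma S_0\), because the index \(Pm+P\)
is also \(P(m+1)\).  Moreover, the outer arguments in \eqref{eq:Q} must land
in the residue classes that hold the consulted pair.

\section{Walks}
\label{sec:walks}

\subsection{Tracks and tables}

In this section and the next, two functions are identified when they agree at
all large integers.

\begin{definition}
A \emph{track} is a function \(S:\Z\to\Z\) such that \(S(m)\) and \(\bar S(m)\)
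tend to \(+\infty\) with \(m\).  A \emph{table} is an ordered pair of tracks.
A \emph{state} \([S;R]\) consists of a track \(S\) and a function
\(R:\Z\to\Z\), called the carry.  A \emph{step} joins two states,
\[
 [S;R]\step{(f,g)}[S';R'],\qquad S'=f\bar S+R,\qquad R'=g\bar S .
\]
The table \((f,g)\) is the \emph{label} of the step.  The step
\emph{displays} the table \((S,S')\).
\end{definition}

A walk is a sequence of consecutive steps, numbered from zero.  If step \(j\)
starts at \([S_j;R_j]\) and has label \((f_j,g_j)\), then
\begin{equation}
\label{eq:tracks}
 S_{j+1}=f_j\bar S_j+g_{j-1}\bar S_{j-1}.
\end{equation}
We let \(\sigma\) act on both entries of a state or a table.  Since
\((\sigma f)\,\overline{\sigma S}=\sigma(f\bar S)\), it sends steps to steps.

\begin{definition}
A \emph{system} consists of a state \(H\), finitely many closed walks at
\(H\), called its loops, and one walk from \(H\) to \(\sigma H\), subject to two
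conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The lengths of the loops have greatest common divisor one.
\item Every label of any of these walks is displayed by a step of some loop.
\end{enumerate}
\end{definition}

Every system is carried by a solution of Hofstadter's recurrence.

\begin{theorem}
\label{thm:realization}
Given a system, one can concatenate copies of its loops, using each at least
once, and then append its walk to \(\sigma H\), so that the following holds.
If the resulting walk has length \(P\) and tracks \(S_0,\ldots,S_P\), there are
integers \(w_0,\ldots,w_{P-1}\) and a global solution \(Q\) with
\begin{equation}
\label{eq:ansatz}
 Q(Pm+j)=PS_j(m)+w_j\qquad(0\leq j<P)
\end{equation}
for all large \(m\).
\end{theorem}

The proof is completed at the end of Section~\ref{sec:realization}.

\subsection{Wirings}

Consider a walk of length \(P\) from \(H\) to \(\sigma H\).  Extend it to a walk
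indexed by \(\Z\), in which step \(j+P\) is the image of step \(j\) under
\(\sigma\).

\begin{definition}
A \emph{wiring} is a map \(\lambda:\Z\to\Z\) with
\(\lambda(j+P)=\lambda(j)+P\), such that step \(\lambda(j)\) displays the label
of step \(j\), and such that the integers \(w_j=j+1-\lambda(j)\) satisfy
\begin{equation}
\label{eq:wiring}
 w_{j+1}=w_{\lambda(j)}+w_{\lambda(j-1)+1}\qquad(j\in\Z).
\end{equation}
\end{definition}

A wiring is all that is needed to pass from the walk to a sequence.

\begin{lemma}
\label{lem:wiring}
If the walk has a wiring, some global solution satisfies \eqref{eq:ansatz} for
all large \(m\).
\end{lemma}

\begin{proof}
Define \(Q(n)\) by \eqref{eq:ansatz} for large \(n\).  These values are
positive because the \(S_j\) are tracks.  Put \(Q(n)=1\) at the finitely many
remaining positive indices.  Since \(S_{j+P}=\sigma S_j\) and \(w_{j+P}=w_j\),
formula \eqref{eq:ansatz} holds for each fixed \(j\in\Z\) and all large \(m\).

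Let \(n=Pm+j+1\), with \(0\leq j<P\) and \(m\) large.  Then
\[
 n-Q(n-1)=P\bar S_j(m)+\lambda(j),\qquad
 n-Q(n-2)=P\bar S_{j-1}(m)+\lambda(j-1)+1 .
\]
Both arguments are smaller than \(n\) and tend to infinity with \(m\).  We have
\(S_{\lambda(j)}=f_j\) and \(S_{\lambda(j-1)+1}=g_{j-1}\).  The right side of
\eqref{eq:Q} is therefore
\[
 P\bigl(f_j\bar S_j+g_{j-1}\bar S_{j-1}\bigr)(m)
 +w_{\lambda(j)}+w_{\lambda(j-1)+1}.
\]
By \eqref{eq:tracks} and \eqref{eq:wiring}, this is
\(PS_{j+1}(m)+w_{j+1}=Q(n)\).
\end{proof}

\section{Realization}
\label{sec:realization}

Fix a system.  We construct a concatenation of its walks that has a wiring.

\subsection{Blocks}

Suppose that \(P=3K\).  The steps \(3k,3k+1,3k+2\) form the \emph{block} at
position \(k\).  Let \(\rho,\beta,\gamma:\Z\to\Z\) commute with translation by
\(K\), and put
\begin{equation}
\label{eq:lambda}
 \lambda(3k)=3\rho(k)+1,\qquad
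 \lambda(3k+1)=3\beta(k),\qquad
 \lambda(3k+2)=3\gamma(k)-1 .
\end{equation}
Write \(d(k)=k-\rho(k)\).

In these coordinates the wiring equation has three parts.

\begin{lemma}
\label{lem:blocks}
The map \eqref{eq:lambda} satisfies \eqref{eq:wiring} if and only if, for
every \(k\),
\begin{align}
 d(\beta(k))&=d(k)-\gamma(k)+\gamma(\rho(k)),\label{eq:W1}\\
 d(\gamma(k))&=d(k+1)-\beta(k+1)+\beta(\rho(k+1)),\label{eq:W2}\\
 \beta(\beta(k))+\gamma(\gamma(k)-1)&=\beta(k)+\gamma(k)+1-d(k+1).\label{eq:W3}
\end{align}
\end{lemma}

\begin{proof}
One has
\[
 w_{3k}=3d(k),\qquad w_{3k+1}=3(k-\beta(k))+2,\qquad
 w_{3k+2}=3(k-\gamma(k))+4 .
\]
For \(j=3k+1\), \(j=3k+3\), and \(j=3k+2\), equation \eqref{eq:wiring} reads
\begin{align*}
 w_{3k+2}&=w_{3\beta(k)}+w_{3\rho(k)+2},\\
 w_{3k+4}&=w_{3\rho(k+1)+1}+w_{3\gamma(k)},\\
 w_{3k+3}&=w_{3\gamma(k)-1}+w_{3\beta(k)+1}.
\end{align*}
Substitution gives the three equations in the stated order.
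\end{proof}

The first two equations prescribe the value of \(d\) at the targets
\(\beta(k)\) and \(\gamma(k)\).  We shall meet them by giving each target an
auxiliary copy of a walk at the prescribed distance.  The third equation
prescribes where the targets themselves point.

\subsection{Models and shapes}

Concatenations of loops have every sufficiently large length.  Take three
copies of the concatenation of all loops, and pad them with further loops.
This gives a closed walk \(W\), of length divisible by three, in which every
label of the system is displayed at a step of each residue modulo three.  Let
\(Z\) be a concatenation of loops whose length is divisible by three and at
least thirty.  Define three \emph{models}.
\begin{itemize}
\item \(F_1\) is the concatenation \(Z\,W\,Z\,W\,Z\,W\,Z\,W\,Z\).  It has
\(\ell_1\) blocks.
\item \(F_2\) is \(F_1\) followed by loops.  It has \(\ell_2\) blocks, with
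\(\gcd(\ell_1,\ell_2)=1\).
\item \(F_3\) is \(F_1\) followed by loops and by the walk to \(\sigma H\).  It
has \(\ell_3\) blocks.
\end{itemize}
The added loops are chosen so that all lengths are divisible by three.  For a
block \(u\) of a model, let \(|u|\) be its index, counted from zero, and let
\(u^+\) be the next block of that model in cyclic order.  Blocks of different
models are regarded as distinct.  Blocks of \(F_1\) are identified with their
indices.

For each model block \(u\), choose \(r(u),b(u),c(u)\) so that the steps
\begin{equation}
\label{eq:rbc}
 3r(u)+1,\qquad 3b(u),\qquad 3c(u)-1
\end{equation}
of \(F_1\) display the three labels of \(u\), in this order.  Take the first
step in one of the first two copies of \(W\), and the other two in one of the
last two copies.  In each case use a copy that is farthest from the index
\(|u|\).  We can then ensure the following.
\begin{enumerate}[label=\textup{(M\arabic*)}]
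\item One has \(r(u)\neq|u|\), and \(r\) takes the same value on the three
blocks of index zero.
\item If \(i\in\{b(u),c(u)\}\), then \(1\leq i\leq\ell_1-2\).  Neither \(i\)
nor \(i+1\) is a value of \(r\), and neither equals \(|u|\) or \(|u^+|\).
\end{enumerate}

Introduce independent variables \(\xi\) and \(x_j,y_j\), for
\(0\leq j<\max_i\ell_i\).  They will receive integer values at the end.  Put
\[
 D_\beta(u)=|u|-r(u)-y_{|u|}+y_{r(u)},\qquad
 D_\gamma(u)=|u^+|-r(u^+)-x_{|u^+|}+x_{r(u^+)} .
\]

\begin{definition}
A \emph{shape} consists of one or two copies of models, called its
\emph{pieces}, in prescribed relative position.  The three plain shapes are
\(F_1,F_2,F_3\).  For each model block \(u\) and each symbol
\(\mu\in\{\beta,\gamma\}\), the shape \((u,\mu)\) consists of two copies of
\(F_1\), the main piece and the satellite.  Block \(i\) of the main piece is
\emph{marked}, where \(i=b(u)\) if \(\mu=\beta\) and \(i=c(u)\) if
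\(\mu=\gamma\).  The position of the main piece minus that of the satellite is
\[
 \Delta=D_\mu(u)-i+r(i).
\]
\end{definition}

A \emph{site} is a block of a shape.  There are finitely many sites.  Each
site \(s\) is a copy of a model block \(u=u(s)\).  Let \(s^+\) be the next site
of its piece in cyclic order.  Let \(\rho(s)\) be the site of index \(r(u)\) in
the same piece, unless \(s\) is marked.  In that case \(\rho(s)\) is the site
of index \(r(u)\) in the satellite.  Put
\[
 o(s)=
 \begin{cases}
 \Delta,&s\text{ is marked},\\
 \xi,&s\text{ is an unmarked site of a main piece},\\
 0,&\text{otherwise},
 \end{cases}
\]
and
\[
 x(s)=x_{|u|}+o(s),\qquad y(s)=y_{|u|}+o(s).
\]
Finally, let \(d(s)\) be the position of \(s\) minus that of \(\rho(s)\).

The demands made by a site depend only on its model block.

\begin{lemma}
\label{lem:sites}
For every site \(s\), with \(u=u(s)\),
\[
 d(s)-y(s)+y(\rho(s))=D_\beta(u),\qquad
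 d(s^+)-x(s^+)+x(\rho(s^+))=D_\gamma(u).
\]
The marked site of any shape \((u,\mu)\) has \(d=D_\mu(u)\).  The quantities
\(d(s)\) and \(x(s)-x(\rho(s))\) are the same for the first sites of all
pieces.
\end{lemma}

\begin{proof}
By (M2), the site \(\rho(s)\) is never marked.  Hence \(o(s)-o(\rho(s))\) is
\(\Delta\) when \(s\) is marked and zero otherwise.  In both cases,
\[
 d(s)=|u|-r(u)+o(s)-o(\rho(s)).
\]
The offsets therefore cancel in the two displayed identities.  At a marked
site the formula gives \(d=i-r(i)+\Delta\), which is the second assertion.  A
first site is unmarked, so the last assertion follows from (M1).
\end{proof}

\subsection{Units}

For a site \(s\) with \(u=u(s)\), let \(s'\) be the marked site of the shape
\((u,\beta)\).  Let \(s''\) be the site just before the marked site of the
shape \((u,\gamma)\).  It lies in the main piece by (M2).  Put
\[
 \kappa(s)=x(s)+y(s)+1-d(s^+)-x(s')-y(s'').
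\]
This is an affine form in \(\xi\) and the \(x_j,y_j\), with integer
coefficients.

Introduce further independent variables \(h,z_1,z_2,z_3\), and
\(z_{s,\varepsilon}\) for every site \(s\) and sign \(\varepsilon=\pm1\).  The
following table defines finitely many \emph{kinds}.  Each kind \(v\) has a
shape, a sign, and two base points.
\[
\begin{array}{c|c|c|c|c}
 \text{kind }v&\text{shape}&\text{sign}&B_v&C_v\\ \hline
 i\in\{1,2,3\}&F_i&+1&z_i&h-z_i\\
 (s,\beta,\varepsilon)&(u(s),\beta)&\varepsilon&
   z_{s,\varepsilon}&\varepsilon h-z_{s,\varepsilon}\\
 (s,\gamma,\varepsilon)&(u(s),\gamma)&\varepsilon&
   z_{s,\varepsilon}+2\varepsilon h-\kappa(s)&
   \kappa(s)-\varepsilon h-z_{s,\varepsilon}
\end{array}
\]
For every kind \(v\) of sign \(\varepsilon\) and every site \(s\),
\begin{equation}
\label{eq:bases}
 B_v+C_v=\varepsilon h,\qquad
 B_{(s,\beta,-\varepsilon)}+C_{(s,\gamma,-\varepsilon)}
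 =\varepsilon h+\kappa(s).
\end{equation}

A \emph{unit} of kind \(v\) is a copy of its shape placed on the line of block
positions.  If its site \(s\) is at position \(k\), we let \(\rho(k)\) be the
position of its site \(\rho(s)\), and we set
\begin{equation}
\label{eq:targets}
 \beta(k)=B_v+x(s),\qquad \gamma(k)=C_v+y(s).
\end{equation}
These targets do not depend on where the unit is placed.  For this reason,
finitely many units can supply the targets of all units, including their own.

For every kind \(v\), of sign \(\varepsilon\), and every site \(s\) of its
shape, place the following two \emph{target units}:
\begin{itemize}
\item a unit of kind \((s,\beta,-\varepsilon)\) with its marked site at
\(B_v+x(s)\);
\item a unit of kind \((s,\gamma,-\varepsilon)\) with its marked site at
\(C_v+y(s)\).
\end{itemize}

\subsection{Separation}

The variables can be chosen so that the target units do not meet.

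\begin{lemma}
\label{lem:separation}
There are integer values of the variables for which any two pieces of target
units are separated by at least \(\ell_1\ell_2\) free positions.
\end{lemma}

\begin{proof}
Up to integer constants, the positions of the pieces are
\begin{align}
 &B_v+x(s)+t\,(y_{|u|}-y_{r(u)}),\label{eq:posB}\\
 &C_v+y(s)+t\,(x_{|u^+|}-x_{r(u^+)}).\label{eq:posC}
\end{align}
Here \(s\) is a site of the shape of \(v\) and \(u=u(s)\).  The value \(t=0\)
gives a main piece, and \(t=1\) gives its satellite.  We show that these forms
have pairwise distinct linear parts.

The variables \(h\) and \(z\) occur only in the base points.  By the table,
their coefficients distinguish all the \(B_v\) and \(C_v\).  We may therefore
fix one base point and subtract it.

Consider \eqref{eq:posB}.  By (M1), the two values of \(t\) give different
forms.  For an unmarked site, exactly one \(x\)-variable occurs.  It determines
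the index of the site, and the coefficient of \(\xi\) determines the piece.
The unmarked sites thus give distinct forms.

Suppose that the shape of \(v\) has a marked site, of index \(i\).  Its forms
are \(x_i+\Delta+t(y_i-y_{r(i)})\).  By (M1) and (M2), the linear part of
\(\Delta\) is
\[
 x_a-x_l\quad\text{or}\quad y_a-y_l,
 \qquad a\neq l,\quad a,l\notin\{i,i+1\}.
\]
In the first case three \(x\)-variables occur, so no unmarked site gives the
same linear part.  In the second case only the unmarked site of index \(i\)
could do so.  Then \(y_a-y_l\) would be a multiple of \(y_i-y_{r(i)}\).  This is
impossible, since it is nonzero and does not involve \(y_i\).

For \eqref{eq:posC}, exchange \(x\) and \(y\).  The marked site has the forms
\(y_i+\Delta+t(x_{i+1}-x_{r(i+1)})\).  Either three \(y\)-variables occur, or a
coincidence would make \(x_a-x_l\) a multiple of \(x_{i+1}-x_{r(i+1)}\).  The
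latter is excluded by \(a,l\neq i+1\).

Choose an integer point at which the finitely many linear parts take distinct
values, and multiply it by a large integer.  All pairwise distances tend to
infinity, while the lengths of the pieces stay fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Fix values as in Lemma~\ref{lem:separation}.  Since \(\ell_1\) and \(\ell_2\)
are coprime, each gap between consecutive pieces can be filled exactly with
units of kinds \(1\) and \(2\).  Put one unit of kind \(3\) immediately after
the last piece.  An interval of \(K\) positions is now tiled by pieces.  Read
from left to right, they form a walk of length \(P=3K\) from \(H\) to
\(\sigma H\), of the required form.  Equations
\eqref{eq:W1}--\eqref{eq:W3} are invariant under a translation of all
positions, so it does not matter where this interval begins.

The maps \(\rho,\beta,\gamma\) send the interval into itself.  Extend them to
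commute with translation by \(K\), and define \(\lambda\) by
\eqref{eq:lambda}.  Let \(k\) be the position of a site \(s\) in a unit of sign
\(\varepsilon\), and put \(u=u(s)\).

The blocks at \(\rho(k)\), \(\beta(k)\), and \(\gamma(k)\) have indices
\(r(u)\), \(b(u)\), and \(c(u)\) in their pieces.  Every piece begins with
\(F_1\).  By \eqref{eq:rbc}, the map \(\lambda\) sends each step of block \(k\)
to a step that displays its label.

The targets \(\beta(k)\) and \(\gamma(k)\) are marked sites of the shapes
\((u,\beta)\) and \((u,\gamma)\).  By Lemma~\ref{lem:sites} and
\eqref{eq:targets}, both sides of \eqref{eq:W1} equal \(D_\beta(u)\), both
sides of \eqref{eq:W2} equal \(D_\gamma(u)\), and \(d(k+1)=d(s^+)\).  When
\(s\) is last in its piece, position \(k+1\) is first in another piece,
possibly in the next period.  The last assertion of Lemma~\ref{lem:sites}
covers this case.

The blocks at \(\beta(k)\) and \(\gamma(k)-1\) are the sites \(s'\) and \(s''\)
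of units of kinds \((s,\beta,-\varepsilon)\) and \((s,\gamma,-\varepsilon)\).
By \eqref{eq:bases},
\begin{align*}
 \beta(\beta(k))+\gamma(\gamma(k)-1)
 &=\varepsilon h+\kappa(s)+x(s')+y(s'')\\
 &=\varepsilon h+x(s)+y(s)+1-d(s^+)\\
 &=\beta(k)+\gamma(k)+1-d(k+1).
\end{align*}
This is \eqref{eq:W3}.  By Lemma~\ref{lem:blocks}, \(\lambda\) is a wiring, and
Lemma~\ref{lem:wiring} gives the solution.
\end{proof}

\section{The periodic system}
\label{sec:periodic}

Let \(\cE\) be the set of the four tables \((e_a,e_b)\), with
\(a,b\in\{0,1\}\).  In this section the label \((e_a,e_b)\) is written \(ab\).
We use states such that
\[
 S(m+4)=S(m)+2,\qquad R(m+4)=R(m)+1 .
\]
For such a track, \(e_a\bar S(m+4)=e_a\bar S(m)+1\), so steps with labels in
\(\cE\) preserve both conditions.  Each function is recorded by the word of
its values at \(m=0,1,2,3\).  Thus \(e_0=0011\) and \(e_1=0112\).  Put
\[
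 H=[0011;0001],\qquad\text{so that}\qquad \sigma H=[0112;0011].
\]

Five short walks suffice.

\begin{lemma}
\label{lem:base}
The following are walks:
\begin{align}
 H&\step{00}[0002;0001]\step{00}[0011;0010]\step{00}H,\label{eq:a}\\
 H&\step{11}[0112;0111]\step{10}[0122;0000]\step{11}[0001;0001]
   \step{10}\sigma H,\label{eq:b}\\
 \sigma H&\step{11}[0022;0011]\step{11}[0112;0101]\step{11}\sigma H,
   \label{eq:c}\\
 \sigma H&\step{00}[0011;0000]\step{01}[0001;0111]\step{00}[0122;0011]
   \step{01}H,\label{eq:d}\\
 H&\step{10}[0112;0001]\step{10}[0012;0000]\step{10}[0111;0000]
   \step{10}H.\label{eq:e}
\end{align}
\end{lemma}

\begin{proof}
The label \(ab\) sends \([S;R]\) to \([e_a\bar S+R;e_b\bar S]\).  Every step is
read from the table
\[
\begin{array}{c|cccccccc}
 S&0011&0112&0002&0022&0122&0001&0012&0111\\ \hline
 \bar S&0112&0011&0121&0101&0001&0122&0111&0012\\
 e_0\bar S&0001&0000&0010&0000&0000&0011&0000&0001\\
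 e_1\bar S&0111&0011&0111&0101&0001&0111&0111&0011
\end{array}
\]
by one coordinatewise addition.
\end{proof}

These walks display everything that they consult.

\begin{proposition}
\label{prop:periodic}
Take as loops \eqref{eq:a}, \eqref{eq:e}, and the concatenation of
\eqref{eq:b}, \eqref{eq:c}, and \eqref{eq:d}.  Together with the walk
\eqref{eq:b}, they form a system.
\end{proposition}

\begin{proof}
The loops have lengths \(3\), \(4\), and \(11\).  The last steps of
\eqref{eq:a} and \eqref{eq:c} display \((e_0,e_0)\) and \((e_1,e_1)\).  The
first steps of \eqref{eq:b} and \eqref{eq:d} display \((e_0,e_1)\) and
\((e_1,e_0)\).
\end{proof}

\section{Staircases}
\label{sec:staircases}

All identities in this section hold on the whole of \(\Z\), as do those of
Lemma~\ref{lem:base}.

\subsection{Letters}

For an integer \(A\geq1\), called the scale, define the staircase
\begin{equation}
\label{eq:staircase}
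 X_A(m)=\frac{m-\dist(m,2A\Z)}2 .
\end{equation}
On \([0,2A]\), one has \(X_A(m)=\max(0,m-A)\) and \(\bar X_A(m)=\min(m,A)\).
Write
\[
 X=X_A,\qquad U=X_{2A},\qquad V=\bar U,\qquad I_t=[2At,2A(t+1)] .
\]
The \emph{letters} are \(e_0,e_1,X,\bar X\).  If \(p\) is a letter, so is
\(\bar p\).  Every letter is nondecreasing and satisfies \(p(0)=0\) and
\(p(m+2A)=p(m)+A\).  For letters \(p,q\), put
\[
 p|q=pV+qU .
\]

The staircases assemble two letters and separate them again.

\begin{lemma}
\label{lem:letters}
The function \(p|q\) agrees with \(p\) on \(I_t\) for even \(t\), and with \(q\)
on \(I_t\) for odd \(t\).  In particular, \(p|p=p\) and
\(\overline{p|q}=\bar p|\bar q\).  Moreover,
\[
 \bar X\circ(p|q)=pV,\qquad X\circ(p|q)=qU,\qquad
 pV+\bar pV=V,\qquad qU+\bar qU=U .
\]
\end{lemma}

\begin{proof}
Replacing \(m\) by \(m+4A\) adds \(A\) to both \(pV\) and \(qU\), so it suffices
to consider \(I_0\) and \(I_1\).  On \(I_0\), one has \(V(m)=m\) and \(U(m)=0\).
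Hence \(pV=p\) takes values in \([0,A]\), and \(qU=0\).  On \(I_1\), one has
\(V(m)=2A\) and \(U(m)=m-2A\).  Hence \(pV=A\), and \(qU=q-A\) takes values in
\([0,A]\).  This proves the first assertion and the two composition formulas.
The last two identities hold because a function and its bar add up to the
identity.
\end{proof}

Put \(\Omega(p,q,r)=[\,p|q\,;\,rU\,]\).  The preceding identities give a finite
list of steps.

\begin{lemma}
\label{lem:moves}
For all letters \(p,q,r\), the following are steps:
\begin{align}
 \Omega(p,q,r)&\step{(\bar X,X)}\Omega(\bar p,r,\bar q),\label{eq:m1}\\
 \Omega(p,q,q)&\step{(X,\bar X)}[U;\bar pV],\label{eq:m2}\\
 [U;\bar pV]&\step{(p,q)}[V;qV],\label{eq:m3}\\
 [V;pV]&\step{(q,r)}\Omega(p,q,r),\label{eq:m4}\\
 \Omega(p,q,r)&\step{(\bar X,\bar X)}[\,\bar p|r\,;\bar pV]
   \step{(\bar X,\bar X)}[V;pV],\label{eq:m5}\\
 H&\step{(e_1,X)}\Omega(e_1,e_1,e_1),\label{eq:m6}\\
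 \Omega(e_0,e_0,e_1)&\step{(\bar X,e_1)}[0112;0111].\label{eq:m7}
\end{align}
So are their \emph{mirror images}, obtained by exchanging \(U\) with \(V\) and
\(X\) with \(\bar X\) throughout, including in the definitions of \(p|q\) and
\(\Omega\).
\end{lemma}

\begin{proof}
At \(\Omega(p,q,r)\), the function \(\bar S\) is \(\bar p|\bar q\).  Composing
with \(\bar X\) gives \(\bar pV\), and composing with \(X\) gives \(\bar qU\).
This proves \eqref{eq:m1}, \eqref{eq:m2}, and the first step of
\eqref{eq:m5}.  In the second step of \eqref{eq:m5}, composing with \(\bar X\)
gives \(pV\).  Steps \eqref{eq:m3} and \eqref{eq:m4} follow from \(\bar U=V\)
and \(\bar V=U\).

Since \(H=[e_0;e_0e_1]\), step \eqref{eq:m6} produces the track
\(e_1e_1+e_0e_1=e_1\) and the carry \(X\circ(e_1|e_1)=e_1U\).  Step
\eqref{eq:m7} produces the track \(e_1V+e_1U=e_1\) and the carry
\(e_1e_1=0111\).

The identities of Lemma~\ref{lem:letters} used here are permuted by the
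exchange.  This gives the mirror images.
\end{proof}

\subsection{The graph of steps}

A pair of letters is \emph{neutral} if it has the form \((p,\bar p)\).  The
pairs \((X,X)\) and \((\bar X,\bar X)\) are \emph{double}.  The other fourteen
pairs, which include the neutral ones, are \emph{basic}.

Let \(\cG\) be the finite directed graph formed by the steps of
Lemmas~\ref{lem:base} and \ref{lem:moves}, mirror images included.  We regard
its vertices and labels as formal expressions, so \(\cG\) does not depend on
\(A\).  Let \(\cG_0\) be the union of the closed walks at \(H\) in \(\cG\) that
have only basic labels.  A \emph{neutral cycle} is a closed walk of length four
with neutral labels.

Both graphs are connected enough for our purpose.

\begin{lemma}
\label{lem:graph}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The graphs \(\cG\) and \(\cG_0\) are strongly connected and invariant
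under the mirror.  The graph \(\cG_0\) contains the steps of
Lemma~\ref{lem:base}, all states \([U;pV]\), \([V;pV]\), \(\Omega(p,q,q)\),
\(\Omega(p,q,\bar q)\), and all steps of \(\cG\) with basic labels between these
states.
\item The state \(H\) lies on a neutral cycle of \(\cG_0\), and so does every
step \eqref{eq:m3} with \(q=\bar p\).
\item Every step \eqref{eq:m1} lies on a neutral cycle of \(\cG\).  If
\(r\in\{q,\bar q\}\), this cycle is in \(\cG_0\).
\end{enumerate}
\end{lemma}

\begin{proof}
The mirror fixes the steps of Lemma~\ref{lem:base} and preserves basic pairs.
For all letters \(p,q\), consider the walk
\begin{align*}
 H&\step{(e_1,X)}\Omega(e_1,e_1,e_1)\step{(X,\bar X)}[U;e_0V]
   \step{(e_1,p)}[V;pV]\step{(q,\bar q)}\Omega(p,q,\bar q)\\
  &\step{(\bar X,X)}\Omega(\bar p,\bar q,\bar q)\step{(X,\bar X)}[U;pV]
   \step{(\bar p,e_0)}[V;e_0V]\step{(e_0,e_1)}\Omega(e_0,e_0,e_1).
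\end{align*}
It returns to \(H\) through \eqref{eq:m7}, the rest of \eqref{eq:b}, and
\eqref{eq:d}.  All labels are basic, which proves the assertions on \(\cG_0\).
Steps \eqref{eq:m4} and \eqref{eq:m5}, or their mirror images, join every
remaining state to \(\cG_0\) in both directions.  This proves (i).

For (ii), use \eqref{eq:e} and the cycle
\[
 [U;\bar pV]\step{(p,\bar p)}[V;\bar pV]
 \step{(q,\bar q)}\Omega(\bar p,q,\bar q)
 \step{(\bar X,X)}\Omega(p,\bar q,\bar q)
 \step{(X,\bar X)}[U;\bar pV].
\]
For (iii), the map \((p,q,r)\mapsto(\bar p,r,\bar q)\) has order four and
preserves the condition \(r\in\{q,\bar q\}\).
\end{proof}

\subsection{Splicing}

For pairs of letters \(\tau=(f,g)\) and \(\tau'=(f',g')\), put
\(\tau|\tau'=(f|f',\,g|g')\).  Let \(\cB\) be the set of symbols \(\tau|\tau'\)
in which both pairs are basic and at least one is neutral.  Let \(\cD\) be the
set of those in which one pair is double and the other is neutral.  Write
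\(\cB_A\) and \(\cD_A\) for the corresponding sets of tables at scale \(A\).

A state \([S;R]\) is \emph{\(A\)-confined} if, for every \(t\in\Z\),
\[
 S(4At)=2At,\qquad R(4At)=At,\qquad
 \bar S\bigl([4At,4A(t+1)]\bigr)\subseteq I_t .
\]
Such a state is also \(2A\)-confined, and it satisfies
\begin{equation}
\label{eq:confined}
 |S(m)-m/2|=|\bar S(m)-m/2|\leq2A .
\end{equation}
Every state of \(\cG\) is \(A\)-confined.  For the states of
Lemma~\ref{lem:base}, the table in its proof shows that they are
\(1\)-confined.  For the others, the two equalities follow from
Lemma~\ref{lem:letters}, and \(\bar S\) is nondecreasing.

Confinement allows two walks to run on alternate intervals.

\begin{lemma}
\label{lem:splice}
Let \(\cK\) be \(\cG_0\) or \(\cG\).  Let \(\theta,\theta'\) be steps of \(\cK\),
at least one of which lies on a neutral cycle of \(\cK\).  There is a closed
walk at \(H\), with \(A\)-confined states, that has the following properties.
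\begin{enumerate}[label=\textup{(\roman*)}]
\item Its labels lie in \(\cB_A\) if \(\cK=\cG_0\), and in \(\cB_A\cup\cD_A\) if
\(\cK=\cG\).
\item One of its steps displays a table that agrees on \([4At,4A(t+1)]\) with
the display of \(\theta\) for even \(t\), and with that of \(\theta'\) for odd
\(t\).
\item The symbols of its labels and the number of this step do not depend on
\(A\).
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that \(\theta'\) lies on a neutral cycle.  The other case is symmetric.
The finite graph \(\cK\) is strongly connected and has closed walks of lengths
three and four.  There is therefore a multiple \(L\) of four such that every
vertex is joined to every vertex by walks of lengths \(L\) and \(L-1\).  Build
two closed walks at \(H\), each in four stages of \(L\) steps.
\begin{center}
\begin{tabular}{c|l|l}
 stage&first walk&second walk\\ \hline
 1&repeats \eqref{eq:e}&goes to the origin of \(\theta'\)\\
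 2&goes to the origin of \(\theta\)&repeats the neutral cycle of \(\theta'\)\\
 3&takes \(\theta\), then returns to \(H\)&repeats the neutral cycle of
   \(\theta'\)\\
 4&repeats \eqref{eq:e}&returns to \(H\)
\end{tabular}
\end{center}
Their steps of number \(2L\) are \(\theta\) and \(\theta'\).  For every \(j\), at
least one of their labels \(\tau_j,\tau'_j\) is neutral.

Define the \(j\)-th spliced state on \([4At,4A(t+1)]\) to be the \(j\)-th state
of the first walk for even \(t\), and that of the second for odd \(t\).  By
confinement, the definitions agree at common endpoints, and the spliced state
is \(A\)-confined.  On this interval, a step evaluates its label only on
\(I_t\).  There \(\tau_j|\tau'_j\) agrees with \(\tau_j\) for even \(t\) and with
\(\tau'_j\) for odd \(t\).  The spliced states thus form a walk with labels
\(\tau_j|\tau'_j\).  All choices were made in the formal graph, which gives
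(iii).
\end{proof}

The two families of tables reproduce according to three rules.

\begin{proposition}
\label{prop:rules}
In each row below, every table in the right column is displayed by a closed
walk at \(H\) with \(A\)-confined states and with labels in the left column.
\[
\begin{array}{c|c}
 \text{labels}&\text{displayed tables}\\ \hline
 \cB_A&\cB_{2A}\\
 \cB_A&\cD_A\\
 \cB_A\cup\cD_A&\cB_A
\end{array}
\]
For a given displayed symbol, the symbols of the labels and the number of the
displaying step do not depend on \(A\).
\end{proposition}

\begin{proof}
The letters at scale \(2A\) are \(e_0,e_1,U,V\).  Each of their fourteen basic
pairs is displayed by a step of \(\cG_0\).  The four pairs \((e_a,e_b)\) come
from Proposition~\ref{prop:periodic}.  With all letters equal to \(e_a\),
steps \eqref{eq:m2} and \eqref{eq:m4} display \((e_a,U)\) and \((V,e_a)\).
Step \eqref{eq:m3} with \(q=\bar p\) displays \((U,V)\).  The mirror images
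display \((e_a,V)\), \((U,e_a)\), and \((V,U)\).

Each neutral pair is moreover displayed on a neutral cycle of \(\cG_0\).  For
\((U,V)\) and \((V,U)\), this follows from Lemma~\ref{lem:graph}(ii).  For
\((e_a,\bar e_a)\), use step \eqref{eq:m1} from \(\Omega(e_a,e_a,\bar e_a)\).
Lemma~\ref{lem:splice} now gives the first row.

Step \eqref{eq:m1} displays
\[
 (p|q,\ \bar p|r)=(p,\bar p)\,|\,(q,r).
\]
Its mirror images display all tables \((q,r)\,|\,(p,\bar p)\).  By
Lemma~\ref{lem:graph}(iii), these steps lie on neutral cycles of \(\cG\), and
on neutral cycles of \(\cG_0\) when \(q=r\).  Apply Lemma~\ref{lem:splice} with
\(\theta=\theta'\).  The choice \(\cK=\cG_0\) gives the second row, and
\(\cK=\cG\) gives the third.
\end{proof}

\section{Asymptotics}
\label{sec:asymptotics}

\subsection{Generations}

Let \(\Sigma\) be the disjoint union of \(\cE\), \(\cB\), \(\cD\), and a second
copy of \(\cB\).  For \(\nu\in\Sigma\), let \(\nu[A]\) be the table denoted by
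\(\nu\) at scale \(A\), except that symbols of the second copy are evaluated at
scale \(2A\).  Thus
\[
 \Sigma[A]=\cE\cup\cB_A\cup\cD_A\cup\cB_{2A}.
\]
Both entries of each of these tables take the value \(m/2\) whenever \(4A\)
divides \(m\).

This family can keep its scale or double it.

\begin{lemma}
\label{lem:two-modes}
There are integers \(0\leq j_0<L\) with the following property.  For every
\(\nu\in\Sigma\) and \(t\in\{1,2\}\), there is a word
\(\omega_0\cdots\omega_{L-1}\) over \(\Sigma\) such that, for every \(A\), the
labels \(\omega_j[A]\) define a closed walk at \(H\).  Its states are
\(2A\)-confined, and its step \(j_0\) displays \(\nu[tA]\).
\end{lemma}

\begin{proof}
The tables of \(\cE\) are displayed by the periodic system.
Proposition~\ref{prop:rules} at scale \(A\) displays \(\cB_A\), \(\cD_A\), and
\(\cB_{2A}\).  Its first two rows at scale \(2A\) display \(\cB_{4A}\) and
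\(\cD_{2A}\), with labels in \(\cB_{2A}\).  This covers both \(\Sigma[A]\) and
\(\Sigma[2A]\).  Finitely many words are involved.  Adding copies of the loops
\eqref{eq:a} and \eqref{eq:e} before and after each word makes the displaying
steps and the lengths agree.
\end{proof}

Fix a rational number \(\alpha=a/b\in(0,1]\) and an integer \(g\geq5\).  For
large \(k\), put
\[
 J_k=[2^k,2^{k+1}],\qquad A_k=2^{\lfloor\alpha k\rfloor-g}.
\]
The ratio \(t_k=A_{k+1}/A_k\) is one or two, and it depends only on \(k\)
modulo \(b\).  Also, \(8A_k\) divides \(2^k\).  Let \(Y\) be the track that
equals \(X_{A_k}\) on \(J_k\) for all large \(k\).

The periodicity of \(t_k\) lets finitely many walks serve all generations.

\begin{proposition}
\label{prop:generations}
There is a system whose loops contain the tracks \(Y\) and \(\bar Y\), and all
of whose tracks satisfy
\begin{equation}
\label{eq:track-bound}
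 |S(m)-m/2|\leq4A_k\qquad(m\in J_{k+1})
\end{equation}
for all large \(k\).
\end{proposition}

\begin{proof}
For a sequence \(\nu=(\nu_k)\) in \(\Sigma\) of period \(b\), let \(T_\nu\) be
the table that equals \(\nu_k[A_k]\) on \(J_k\) for large \(k\).  The
definitions agree at the powers of two.  There are finitely many such tables.
We display each of them by a closed walk whose labels are again of this form.

Fix \(\nu\).  Let \(\omega^{(k)}\) be the word given by
Lemma~\ref{lem:two-modes} for the symbol \(\nu_{k+1}\) and the ratio \(t_k\).  It
depends only on \(k\) modulo \(b\).  At scale \(A_k\) it defines a closed walk
\(W_k\).  For \(0\leq j\leq L\), let the \(j\)-th glued state be equal on
\(J_{k+1}\) to the \(j\)-th state of \(W_k\), for all large \(k\).

The states of \(W_k\) are \(2A_k\)-confined.  Hence at each endpoint \(m\) of
\(J_{k+1}\), the track equals \(m/2\) and the carry equals \(m/4\), so the
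gluing is consistent.  Confinement also gives
\(\bar S(J_{k+1})\subseteq J_k\), and \eqref{eq:confined} gives
\eqref{eq:track-bound}.  In particular, the glued functions \(S\) are tracks.

For fixed \(j\), the sequence \(\nu^{(j)}=(\omega^{(k)}_j)_k\) has period
\(b\).  On \(J_k\), the table \(T_{\nu^{(j)}}\) agrees with the \(j\)-th label of
\(W_k\).  The glued states therefore form a closed walk at \(H\) with labels
\(T_{\nu^{(j)}}\).  On \(J_{k+1}\), its step \(j_0\) displays
\(\nu_{k+1}[t_kA_k]=\nu_{k+1}[A_{k+1}]\).  Thus it displays \(T_\nu\).

Add these finitely many loops to the system of
Proposition~\ref{prop:periodic}.  The result is a system.  The constant
sequence \(\nu_k=(X,\bar X)|(X,\bar X)\) gives \(T_\nu=(Y,\bar Y)\).
\end{proof}

\subsection{The error term}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:realization} to the system of
Proposition~\ref{prop:periodic}.  Every track satisfies \(S(m+4)=S(m)+2\), so
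\(Q(n+4P)=Q(n)+2P\) for all large \(n\).  This proves item (i).

Next apply Theorem~\ref{thm:realization} to the system of
Proposition~\ref{prop:generations}.  For \(n=Pm+j\) with \(0\leq j<P\),
\begin{equation}
\label{eq:error}
 Q(n)-\frac n2=P\Bigl(S_j(m)-\frac m2\Bigr)+O(1).
\end{equation}
Since \(A_k\asymp2^{\alpha k}\), the bound \eqref{eq:track-bound} gives
\(Q(n)=n/2+O(n^\alpha)\).

Choose \(j\) with \(S_j=Y\), and put \(N'=N/P\).  The integers \(m\) with
\(Pm+j\in[N,2N]\) form an interval with endpoints \(N'+O(1)\) and \(2N'+O(1)\).
For large \(N\), it contains at least \(N'/3\) consecutive integers of a single
generation \(J_k\), and
\[
 2A_k\leq2^{k-4}\leq N'/8+O(1),\qquad A_k\asymp N^\alpha .
\]
By \eqref{eq:staircase}, at least half of any \(2A_k\) consecutive integers of
\(J_k\) satisfy \(Y(m)-m/2\leq-A_k/4\).  This inequality thus holds for at
least
\[
 \frac12\Bigl(\frac{N'}3-\frac{N'}8\Bigr)-O(1)\geq\frac{N'}{10}
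\]
of our integers \(m\).  The track \(\bar Y\) gives the same count with the
opposite sign.  By \eqref{eq:error}, the two inequalities of item (ii) each
hold for at least \(cN\) indices, for some \(c>0\).  Taking \(\alpha<1\) proves
item (ii).

For \(\alpha=1\), the same two inequalities give
\(\liminf Q(n)/n<1/2<\limsup Q(n)/n\).  Equations \eqref{eq:track-bound} and
\eqref{eq:error} give
\[
 \limsup_{n\to\infty}\Bigl|\frac{Q(n)}n-\frac12\Bigr|\leq2^{1-g}.
\]
A large value of \(g\) proves item (iii).
\end{proof}

If \(Q\) is a global solution and \(r\geq1\), then \(q(n)=rQ(\lceil n/r\rceil)\)
satisfies
\[
 q(n)=q(n-q(n-r))+q(n-q(n-2r))
\]
for all large \(n\).  Theorem~\ref{thm:main} therefore holds for each of these
recurrences as well.

We do not know the length of the shortest initial word for which
\(Q(n)/n\to1/2\).  We also do not know which irrational exponents occur, or
whether the order \(n/\sqrt{\log n}\) found in \cite{Cloitre26} occurs without
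the perturbation.  All three questions about the initial word \(1,1\) remain
open.

\begin{thebibliography}{99}

\bibitem{BKT07}
B. Balamohan, A. Kuznetsov, and S. Tanny,
On the behavior of a variant of Hofstadter's \(Q\)-sequence,
\emph{J. Integer Seq.} 10 (2007), Article 07.7.1.

\bibitem{CelayaRuskey12}
M. Celaya and F. Ruskey,
An undecidable nested recurrence relation, arXiv:1203.0586, 2012.

\bibitem{Cloitre26}
B. Cloitre,
The Mantovanelli-Hofstadter sequence, arXiv:2604.06237, 2026.

\bibitem{CloitrePinn}
B. Cloitre,
A regular cousin of Pinn's sequence, arXiv:2612.13970, 2026.

\bibitem{DIKT11}
R. Drabek, A. Isgur, V. Kuznetsov, and S. Tanny,
Sums of ceiling functions solve nested recursions, arXiv:1107.3852, 2011.

\bibitem{Fox16}
N. Fox,
Quasipolynomial solutions to the Hofstadter \(Q\)-recurrence,
\emph{Integers} 16 (2016), A68.

\bibitem{FoxSymbolic}
N. Fox,
Finding linear-recurrent solutions to Hofstadter-like recurrences using
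symbolic computation, arXiv:1609.06342, 2016.

\bibitem{Fox20}
N. Fox,
A new approach to the Hofstadter \(Q\)-recurrence,
\emph{Integers} 20A (2020), A8.

\bibitem{Golomb91}
S. W. Golomb,
Discrete chaos: sequences satisfying ``strange'' recursions,
unpublished manuscript, 1991.

\bibitem{Hofstadter79}
D. R. Hofstadter,
\emph{G\"odel, Escher, Bach: An Eternal Golden Braid}, Basic Books, 1979.

\bibitem{Mallows91}
C. L. Mallows,
Conway's challenge sequence,
\emph{Amer. Math. Monthly} 98 (1991), 5--20.

\bibitem{Mantovanelli26}
M. Mantovanelli,
A dyadic frequency law for a perturbed Hofstadter \(Q\)-recursion,
arXiv:2603.16111, 2026.

\bibitem{MantovanelliFSI}
M. Mantovanelli,
Certified return-word induction for a perturbed Hofstadter recursion,
arXiv:2603.29622, 2026.

\bibitem{MantovanelliOdd}
M. Mantovanelli,
An odd-arch family of perturbed Hofstadter \(Q\)-recursions: Gaussian profiles
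and exact frequency laws, arXiv:2611.01453, 2026.

\bibitem{MantovanelliWords}
M. Mantovanelli,
General initial words and positive perturbations of Hofstadter recursions:
Gaussian profiles and exact tail stability, arXiv:2612.25513, 2026.

\bibitem{OEIS}
OEIS Foundation Inc.,
\emph{The On-Line Encyclopedia of Integer Sequences},
\url{https://oeis.org}.

\bibitem{Pinn99}
K. Pinn,
Order and chaos in Hofstadter's \(Q(n)\) sequence,
\emph{Complexity} 4 (1999), no.~3, 41--46.

\bibitem{Pinn00}
K. Pinn,
A chaotic cousin of Conway's recursive sequence,
\emph{Experiment. Math.} 9 (2000), 55--66.

\bibitem{Ruskey11}
F. Ruskey,
Fibonacci meets Hofstadter,
\emph{Fibonacci Quart.} 49 (2011), 227--230.

\bibitem{Tanny92}
S. M. Tanny,
A well-behaved cousin of the Hofstadter sequence,
\emph{Discrete Math.} 105 (1992), 227--239.

\end{thebibliography}

\end{document}
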